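\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\Large\bf FAILURE OF JOSEFSON'S THEOREM\\ ON ALMOST COMPLEX MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that a locally pluripolar subset of an almost Stein manifold of complex dimension $n\ge 3$ need not be pluripolar. Every complex structure in these dimensions has arbitrarily small smooth deformations, supported in an arbitrarily small ball, for which some locally pluripolar compact set is contained in the polar set of no quasi-plurisubharmonic function other than $-\infty$. The deformations can be kept compatible with a given K\"ahler form. We also show that negligible sets and countable unions of locally pluripolar sets need not be locally pluripolar. Thus the theorems of Josefson and Bedford--Taylor, which Pli\'s extended to almost complex surfaces, do not extend to any higher dimension.
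\end{abstract}

\section{Introduction}

Suppose that every point of a complex manifold $M$ has a neighbourhood with a plurisubharmonic function $u\not\equiv-\infty$ which equals $-\infty$ on a given set $E$. A basic question is whether one function, defined on all of $M$, will do. For $M=\C^n$ this is the first problem of Lelong, and Josefson \cite{Jos} answered it affirmatively.

Lelong's second problem concerns upper envelopes. If $v$ is the supremum of a family of plurisubharmonic functions which is locally bounded above, and $v^*$ is its upper semicontinuous regularization, then subsets of
$$
\{x\,;\, v(x)<v^*(x)\}
$$
are called {\it negligible}. Bedford and Taylor \cite{BT} proved that negligible sets are pluripolar and gave a new proof of Josefson's theorem. The latter was carried over to Stein spaces by Bedford \cite{Bed}. On a compact manifold one has to allow quasi-plurisubharmonic functions. With this change the theorem was proved by Guedj and Zeriahi \cite{GZ} in the K\"ahler case and by Vu \cite{Vu} in general.

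All these notions make sense on an almost complex manifold, where a function is plurisubharmonic if it is subharmonic along pseudoholomorphic discs; see \cite{IR1}, \cite{HL}. The supply of pluripolar sets is less evident there, since there may be no nonconstant holomorphic functions even locally. Points are locally pluripolar by an observation of Chirka, see \cite{IR1}. Rosay \cite{Ro} proved the same for smooth pseudoholomorphic curves, and Elkhadhra \cite{El} for almost complex submanifolds of any dimension. In the opposite direction, Sukhov \cite{Su} showed that generic real submanifolds are not pluripolar, by the method of attached discs used in $\C^n$ by Sadullaev \cite{Sa}.

In complex dimension two, Pli\'s \cite{Pl} developed a theory of relative capacities. He proved that negligible sets are pluripolar and that a theorem of Josefson's type holds on almost Stein surfaces. To our knowledge, both problems of Lelong have remained open on almost complex manifolds of higher dimension. We prove that both have negative answers in every dimension $n\ge3$.

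The reason is seen in $\C^3$, with coordinates $(z_1,z_2,w)$ and the structure whose $(1,0)$-forms are spanned by
$$
dz_1,\qquad dz_2,\qquad dw-\beta(z_1)\,d\bar z_2,
$$
where $\beta\not\equiv0$ is smooth with compact support. Away from the support of $\beta$ the plane $\{w=0\}$ is a complex hypersurface, and so it is locally pluripolar. Where $\beta\ne0$ it is a generic submanifold. The whole plane is ruled by the pseudoholomorphic lines $\{z_2=c,\ w=0\}$, and these carry the value $-\infty$ from the first region to the second. Propagation along curves is familiar from the theory of pluripolar hulls \cite{LP}. In the integrable case it never leads from a pluripolar set to a nonpluripolar one.

The paper is organized as follows. Section~2 contains the statements. In Section~3 we record how the value $-\infty$ propagates, and in Section~4 we describe two local deformations of an almost complex structure. They are combined in Section~5 to prove the main theorem. Negligible sets are treated in Section~6. Section~7 contains examples, the first of which can be read independently of Sections~4--6.

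\section{Definitions and main results}

Manifolds, submanifolds and almost complex structures are of class $C^\infty$, and submanifolds are embedded. Throughout, $M$ is a connected manifold of real dimension $2n$. Given an almost complex structure $J$ on $M$, a submanifold is {\it $J$-complex} if its tangent spaces are $J$-invariant. A connected $J$-complex submanifold is a {\it $J$-curve} if it has real dimension $2$, and a {\it $J$-surface} if it has real dimension $4$. It need not be closed in $M$. Every $J$-curve is a Riemann surface. A {\it $J$-disc} is a map $f$ from the unit disc $\D$ to $M$ with $df\circ i=J\circ df$.

An upper semicontinuous function $u:M\to[-\infty,\infty)$ is {\it plurisubharmonic} if $u\circ f$ is subharmonic or identically $-\infty$ for every $J$-disc $f$. It is {\it quasi-plurisubharmonic} if it is locally the sum of a plurisubharmonic function and a smooth one. The constant $-\infty$ belongs to both classes.

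A smooth function $\rho$ is {\it strictly plurisubharmonic} if $\Delta(\rho\circ f)(0)>0$ for all $J$-discs $f$ immersed at $0$. On a compact set this condition is stable under $C^2$-small changes of $\rho$ and $C^1$-small changes of $J$. We call $(M,J)$ {\it almost Stein} if it has a strictly plurisubharmonic exhaustion function.

\begin{definition}
A set $E$ is {\it pluripolar} in a connected open set $U$ if there is a plurisubharmonic function $u\not\equiv-\infty$ on $U$ with $u=-\infty$ on $E\cap U$. If such a function exists in the class of quasi-plurisubharmonic functions, then $E$ is {\it quasi-pluripolar} in $U$. We say that $E$ is {\it locally pluripolar} if every point of $M$ has a connected neighbourhood in which $E$ is pluripolar.
\end{definition}

We need three known local facts.

\begin{description}
\item[(A)] Every point of an almost complex manifold has a neighbourhood any two points of which lie on a $J$-disc. (See \cite{NW}, \cite{IR1}.)
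\item[(B)] Every point of an almost complex manifold of real dimension $4$ has a neighbourhood with a smooth foliation by $J$-curves. (See \cite{NW}, \cite{Si}.)
\item[(C)] If $Z\subset M$ is a point or a $J$-complex submanifold of positive codimension, then every point of $Z$ has a neighbourhood $N$ with a plurisubharmonic function $L$ such that $L^{-1}(-\infty)=Z\cap N$. (This is due to Chirka for points and to Elkhadhra \cite{El} in general; see also \cite{IR2}.)
\end{description}

A structure $J$ is {\it compatible} with a $2$-form $\omega$ if $\omega(\cdot,J\cdot)$ is a Riemannian metric. Every $J$ is compatible with some $\omega$, and we do not require $\omega$ to be closed. A {\it deformation of $J$ in} a relatively compact open set $B$ is an $\omega$-compatible structure which agrees with $J$ outside a compact subset of $B$. We say that there are {\it arbitrarily small} deformations with some property if every $C^\infty$-neighbourhood of $J$ contains one.

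The main result is the following.

\begin{theorem}\label{th:main}
Let $n\ge3$, let $J_0$ be compatible with $\omega$, and let $S$ be a $J_0$-surface in $M$. Let $B\Subset M$ be an open set meeting $S$. Then there are a compact set $K\subset S\cap B$, with $S\setminus K$ nonempty and connected, and arbitrarily small deformations $J$ of $J_0$ in $B$ such that
\begin{description}
\item[(i)] $J=J_0$ in a neighbourhood of $S\setminus K$;
\item[(ii)] if a quasi-plurisubharmonic function on $(M,J)$ equals $-\infty$ on a nonempty open subset of $S\setminus K$, then it is identically $-\infty$.
\end{description}
Consequently, every compact set $E\subset S\setminus K$ with nonempty interior in $S$ is locally pluripolar in $(M,J)$, but is not quasi-pluripolar in $M$.
\end{theorem}

The last sentence follows at once from (i), (ii) and (C). We prove (i) and (ii) in Section~5. A complex manifold contains $J_0$-surfaces through each of its points, and a small deformation of a Stein structure is almost Stein. Hence we have

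\begin{corollary}
Every Stein manifold of dimension $n\ge3$ has arbitrarily small almost Stein deformations on which Josefson's theorem fails. Every compact complex manifold of dimension $n\ge 3$ has arbitrarily small deformations on which its quasi-plurisubharmonic version fails. If $\omega$ is a K\"ahler form, then the deformed structures are almost K\"ahler.
\end{corollary}

Our second result shows that the failure can be concentrated at one point.

\begin{theorem}\label{th:negl}
Let $n$, $J_0$, $\omega$, $S$ and $B$ be as in Theorem~\ref{th:main}, and let $q\in S\cap B$. There are arbitrarily small deformations $J$ of $J_0$ in $B$ for which $S\cap B$ contains a compact set $E\ni q$ with the following properties.
\begin{description}
\item[(i)] $E$ is a countable union of locally pluripolar compact sets.
\item[(ii)] On a neighbourhood of $E$ there is a uniformly bounded increasing sequence of plurisubharmonic functions whose limit $v$ satisfies $v<v^*$ on $E$.
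\item[(iii)] $E$ is not quasi-pluripolar in any connected neighbourhood of $q$.
\end{description}
\end{theorem}

Thus $E$ is negligible but not locally pluripolar. The proof is in Section~6.

The hypothesis that a $J_0$-surface exists can be dropped at the cost of using a weaker topology.

\begin{corollary}
Let $J_0$ be any almost complex structure on $M$, let $n\ge3$, and let $0<\alpha<1$. Then $J_0$ is a $C^\alpha$-limit of smooth structures, equal to $J_0$ outside a prescribed coordinate ball, which admit locally pluripolar compact sets that are not quasi-pluripolar in $M$. The same holds for negligible sets that are not locally pluripolar. If $J_0$ is compatible with a symplectic form, then these structures can be chosen compatible with it.
\end{corollary}

\begin{proof}
Take coordinates centred at a point of the ball, using Darboux coordinates in the symplectic case, and regard $J_0$ as a matrix-valued function. Let $\lambda:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For small $r>0$ put
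$$
J_r(x)=J_0\big(\lambda(|x|/r)\,x\big).
$$
This is an almost complex structure, equal to $J_0$ for $|x|\ge r$. In the symplectic case it is compatible with the given form. The difference $J_r-J_0$ is $O(r)$ and has a Lipschitz constant bounded independently of $r$, so its $C^\alpha$-norm is $O(r^{1-\alpha})$. Since $J_r$ is constant near $0$, there is a $J_r$-surface through $0$. Now apply Theorems~\ref{th:main} and~\ref{th:negl} to $J_r$.
\end{proof}

\noindent{\it Remark.} Our constructions use cut-off functions in an essential way. They do not decide whether Josefson's theorem holds for real analytic structures or for generic smooth ones.

\section{Propagation of the value $-\infty$}

By an {\it arc} we mean the image of an interval under a smooth embedding.

\begin{lemma}\label{lem:prop}
Let $u$ be quasi-plurisubharmonic on $(M,J)$.
\begin{description}
\item[(i)] If $\Gamma$ is a $J$-curve and $u=-\infty$ on a nonpolar subset of $\Gamma$, for example on an arc, then $u=-\infty$ on $\Gamma$.
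\item[(ii)] If $Z$ is a connected $J$-complex submanifold, possibly $M$ itself, and $u=-\infty$ on a nonempty open subset of $Z$, then $u=-\infty$ on $Z$.
\end{description}
\end{lemma}

\begin{proof}
On a small coordinate disc in $\Gamma$, the function $u$ is either identically $-\infty$ or the sum of a subharmonic function and a smooth one. In the second case it is finite outside a polar set. So the interior of $\{u=-\infty\}$ in $\Gamma$ is nonempty and closed, which proves (i). The same argument applies to $u\circ f$ for any $J$-disc $f$.

For (ii), let $\Omega$ be the interior of $\{u=-\infty\}$ in $Z$, and let $a\in Z$ belong to its closure. Apply (A) to $Z$ to get a neighbourhood $V$ of $a$, and fix $b\in V\cap\Omega$. Every $x\in V$ lies on a $J$-disc $f$ in $Z$ passing through $b$. Since $u\circ f=-\infty$ on the nonempty open set $f^{-1}(\Omega)$, we get $u(x)=-\infty$. Hence $a\in\Omega$, and so $\Omega=Z$.
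\end{proof}

\section{Two local deformations}

Let $J$ be compatible with $\omega$ and put $g=\omega(\cdot,J\cdot)$. Let $A$ be a field of $g$-symmetric endomorphisms of $TM$ with $AJ=-JA$, and set
\begin{equation}\label{eq:JA}
J_A=Je^{A}.
\end{equation}
Since $e^AJ=Je^{-A}$, we have $J_A^2=-\mathrm{id}$. Moreover, $\omega(\cdot,J_A\cdot)=g(\cdot,e^A\cdot)$ is a Riemannian metric. Thus $J_A$ is an $\omega$-compatible almost complex structure, and $J_A=J$ wherever $A=0$.

A local unitary frame $e_1,\dots,e_n$ for $(g,J)$ identifies the tangent spaces with $\C^n$. In such a frame the admissible endomorphisms are the maps $z\mapsto T\bar z$, where $T$ is a complex symmetric matrix.

We call a submanifold {\it ruled} if it is equipped with a smooth foliation by $J$-curves. The first deformation makes a ruled submanifold non-complex without affecting its leaves.

\begin{lemma}\label{lem:tilt}
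Let $Y$ be a ruled submanifold of real dimension $k$, $4\le k<2n$, and let $N$ be a relatively compact neighbourhood of a point $p\in Y$. There are arbitrarily small deformations $J'$ of $J$ in $N$ such that the leaves of $Y$ are $J'$-curves and $T_pY$ is not $J'$-invariant.
\end{lemma}

\begin{proof}
If $T_pY$ is not $J$-invariant, take $J'=J$. Otherwise $T_pY$ is a complex subspace of dimension at least $2$ and at most $n-1$. We can then choose a unitary frame near $p$ such that $e_1$ is tangent to the leaves at the points of $Y$, and
$$
e_2(p)\in T_pY,\qquad e_3(p)\perp T_pY.
$$
Let $\chi$ be a real cut-off function with $\chi(p)=1$, compactly supported in the part of $N$ where the frame is defined. For $\varepsilon>0$ put
$$
Az=\varepsilon\chi\,(\bar z_3e_2+\bar z_2e_3),\qquad J'=J_A.
$$
As $A$ vanishes on $\C e_1$, the structures $J'$ and $J$ agree on the tangent planes of the leaves. At $p$ we have
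$$
J'e_2=(\cosh\varepsilon)\,Je_2+(\sinh\varepsilon)\,Je_3,
$$
which is not in $T_pY$, because $Je_3\perp T_pY$. Finally, $J'\to J$ in $C^\infty$ as $\varepsilon\to0$.
\end{proof}

The second deformation attaches curves to a non-complex submanifold. For a submanifold that is merely smooth, such curves need not exist in the given structure. We construct them to infinite order, as one does for almost holomorphic extensions, and then correct the structure. The correction uses the next lemma.

\begin{lemma}\label{lem:adjust}
Let $X$ be a vector field with $X(p)\neq0$. Let $R_\eta$, $\eta>0$, be vector fields whose supports shrink to $p$ and which tend to $0$ in $C^\infty$ as $\eta\to0$. Then for small $\eta$ there are $\omega$-compatible structures $J_\eta$ such that
$$
J_\eta X=JX+R_\eta,
$$
$J_\eta=J$ at every point where $R_\eta=0$, and $J_\eta\to J$ in $C^\infty$.
\end{lemma}

\begin{proof}
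Choose a unitary frame near $p$ with $e_1=X/|X|$. For $v\in\C^n$ define
$$
A_vz=\bar z_1v+\Big(\sum_{j\ge2}v_j\bar z_j\Big)e_1 .
$$
The matrix of $A_v$ is symmetric, and $A_ve_1=v$. Hence the smooth map $F:\C^n\to\C^n$ given by $F(v)=e^{A_v}e_1$ satisfies $F(0)=e_1$ and $dF_0=\mathrm{id}$. Using its local inverse, we set
$$
v_\eta=F^{-1}\big(e_1-JR_\eta/|X|\big),\qquad J_\eta=J_{A_{v_\eta}}.
$$
Then $J_\eta X=J(X-JR_\eta)=JX+R_\eta$. The function $v_\eta$ vanishes wherever $R_\eta$ does, and it tends to $0$ in $C^\infty$.
\end{proof}

By a {\it box} we mean a subset of $M$ which, in some chart, is an open cube in a coordinate subspace and has compact closure in the domain of the chart.

\begin{lemma}\label{lem:attach}
Let $Y$ be a submanifold of real dimension $k$, and assume that $T_pY$ is not $J$-invariant at some $p\in Y$. Let $N$ be a relatively compact neighbourhood of $p$. There are arbitrarily small deformations $J'$ of $J$ in $N$ such that
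\begin{description}
\item[(i)] $J'=J$ at every point of $Y$;
\item[(ii)] $N$ contains a box $Y'$ of real dimension $k+1$ which is ruled by $J'$-curves, each of them containing an arc of $Y$.
\end{description}
\end{lemma}

\begin{proof}
Choose coordinates $(s,y)\in\R\times\R^{k-1}$ on $Y$, centred at $p$, such that $J\partial_s\notin T_pY$. Work in a chart of $M$ at $p$, and let $\Phi_0(s,y)$ be the parametrization of $Y$. The equation
\begin{equation}\label{eq:CR}
\partial_t\Phi=J(\Phi)\,\partial_s\Phi
\end{equation}
has a formal solution $\sum_{j\ge0}\Phi_j(s,y)t^j$ with smooth coefficients. Indeed, the coefficient of $t^j$ in the Taylor expansion of the right hand side involves only $\Phi_0,\dots,\Phi_j$, and this determines $\Phi_{j+1}$. By Borel's lemma there is a smooth map $\Phi(s,y,t)$, defined near the origin, with this Taylor series in $t$. It satisfies (\ref{eq:CR}) to infinite order along $\{t=0\}$.

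Since $\partial_t\Phi(0)=J\partial_s\notin T_pY$, the map $\Phi$ is an immersion at the origin. We extend it to a coordinate system $(s,y,t,x)$ of $M$ near $p$, with $x\in\R^{2n-k-1}$. On a sufficiently small neighbourhood of $p$, contained in $N$, we then have $Y=\{t=0,\ x=0\}$.

Along $\{x=0\}$ put $R=\partial_t-J\partial_s$, and extend $R$ to a vector field with coefficients independent of $x$. It vanishes to infinite order on $\{t=0\}$. Let $\chi$ be a cut-off function on $\R^{2n}$ equal to $1$ near the origin, and put
$$
R_\eta=\chi(\cdot/\eta)\,R.
$$
As $R$ vanishes to infinite order at $p$, we have $R_\eta\to0$ in $C^\infty$. Let $J'=J_\eta$ be given by Lemma~\ref{lem:adjust}, with $X=\partial_s$ and $\eta$ small. Property (i) holds because $R_\eta=0$ on $Y$.

Let $Y'$ be a cube in $\{x=0\}$, centred at the origin and so small that $\chi(\cdot/\eta)=1$ on it. On $Y'$ we have $J'\partial_s=\partial_t$. Therefore the squares $\{y=\mathrm{const}\}$ in $Y'$ are $J'$-curves. Each of them contains a segment $\{t=0\}$, which lies in $Y$.
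\end{proof}

\section{Proof of the main theorem}

Fix $p\in S\cap B$. By (B), there is a neighbourhood $Y_4$ of $p$ in $S$, relatively compact in $S\cap B$, which is identified with $\D\times\D$ by a diffeomorphism in such a way that $p=(0,0)$ and the sets $\D\times\{c\}$ are $J_0$-curves. Let $K$ correspond to the closed bidisc of radius $1/2$. The set $Y_4\setminus K$ is nonempty and connected, and hence so is $S\setminus K$. Choose an open neighbourhood $O\Subset B$ of $p$ in $M$ with
$$
\overline O\cap S\subset K.
$$

\begin{proposition}\label{prop:flag}
There are arbitrarily small deformations $J$ of $J_0$ in $O$ for which there exist boxes $Y_5,\dots,Y_{2n}$ in $O$, with $\dim_\R Y_k=k$, such that
\begin{description}
\item[(i)] each of $Y_4,\dots,Y_{2n}$ is ruled by $J$-curves, the leaves of $Y_4$ being the sets $\D\times\{c\}$;
\item[(ii)] for $4\le k<2n$, every leaf of $Y_{k+1}$ contains an arc of $Y_k$.
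\end{description}
\end{proposition}

\begin{proof}
We argue by induction. Assume that $4\le k<2n$ and that we have a deformation $J$ and submanifolds $Y_4,\dots,Y_k$ with the required properties. For $k=4$ we take $J=J_0$.

We first choose a point $p_k\in Y_k$ and a neighbourhood $N\Subset O$ of it which is disjoint from all $Y_j$ with $j<k$. For $k=4$ we take $p_4=p$. For $k>4$, each $\overline{Y_j}$ with $j<k$ is a compact subset of a submanifold of dimension $j$. These sets cannot cover $Y_k$, and we take $p_k$ outside their union.

Now apply Lemma~\ref{lem:tilt} to $Y_k$, $p_k$ and $N$. The leaves of $Y_k$ remain complex, and $T_{p_k}Y_k$ is not invariant under the new structure. Then apply Lemma~\ref{lem:attach} to the new structure. This makes no further change at the points of $Y_k$, and it provides the box $Y_{k+1}\subset N$. Neither deformation changes the structure on $Y_j$ for $j<k$. Hence (i) and (ii) hold up to dimension $k+1$.

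The process ends after $2n-4$ steps, each of which can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $J$ be as in Proposition~\ref{prop:flag}. It agrees with $J_0$ on the open set $M\setminus\overline O$, which contains $S\setminus K$. This gives (i), and it shows that $S\setminus K$ is a $J$-surface.

Let $u$ be quasi-plurisubharmonic on $(M,J)$ and equal to $-\infty$ on a nonempty open subset of $S\setminus K$. By Lemma~\ref{lem:prop}(ii), $u=-\infty$ on all of $S\setminus K$. Every leaf of $Y_4$ meets $S\setminus K$ in a nonempty open subset of the leaf, so $u=-\infty$ on $Y_4$ by Lemma~\ref{lem:prop}(i).

If $u=-\infty$ on $Y_k$ and $k<2n$, then $u=-\infty$ on an arc in every leaf of $Y_{k+1}$, and therefore on $Y_{k+1}$. We conclude that $u=-\infty$ on $Y_{2n}$, which is an open subset of $M$. Lemma~\ref{lem:prop}(ii) now gives $u\equiv-\infty$.
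\end{proof}

\noindent{\it Remark.} The assumption $n\ge3$ is used at the first step. Lemma~\ref{lem:tilt} needs one complex direction along the leaves, a second one tangent to $S$, and a third one transversal to $S$.

\section{Negligible sets}

\begin{proof}[Proof of Theorem~\ref{th:negl}]
Take a coordinate ball $U\Subset B$ centred at $q$ such that $S\cap U$ is a coordinate subspace of the ball and such that there is a strictly $J_0$-plurisubharmonic function $\rho$ near $\overline U$. Choose balls $B_j\Subset U\setminus\{q\}$, $j\ge1$, centred on $S$, with disjoint closures and converging to $q$. The sets $S_j=S\cap B_j$ are $J_0$-surfaces.

Apply Theorem~\ref{th:main} to the manifold $B_j$, the surface $S_j$ and a smaller concentric ball. We obtain a compact set $K_j\subset S_j$ and a deformation of $J_0$ in $B_j$. Given $r\in\mathbb N$ and $\varepsilon>0$, we choose its $C^{r+j}$-distance from $J_0$ to be less than $2^{-j}\varepsilon$. Together these deformations define a smooth $\omega$-compatible structure $J$, which is a deformation of $J_0$ in $B$ and can be made arbitrarily small. In particular, we may assume that $\rho$ is strictly $J$-plurisubharmonic near $\overline U$.

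For $j\ge1$ the set $S_j\setminus K_j$ is a $J$-surface. By (C), there are an open set $N_j\subset B_j$ meeting $S_j$ and a negative plurisubharmonic function $L_j$ on $N_j$ with
$$
L_j^{-1}(-\infty)=S\cap N_j\subset S_j\setminus K_j.
$$
Let $E_j$ be a closed ball of $S$ contained in $N_j$. Put $E_0=\{q\}$. Again by (C), there is a negative plurisubharmonic function $L_0$ on a neighbourhood $N_0\subset U$ of $q$ with $L_0^{-1}(-\infty)=\{q\}$. The set
$$
E=\bigcup_{j\ge0}E_j
$$
is compact, and each $E_j$ is locally pluripolar. This proves (i).

To prove (iii), let $u$ be quasi-plurisubharmonic on a connected neighbourhood $V$ of $q$, with $u=-\infty$ on $E\cap V$. For large $j$ we have $B_j\subset V$, and Theorem~\ref{th:main}(ii) gives $u=-\infty$ on $B_j$. By Lemma~\ref{lem:prop}(ii), $u\equiv-\infty$ on $V$.

It remains to prove (ii). For $j\ge0$ choose a smooth function $\chi_j$ with compact support in $N_j$, positive on $E_j$, and satisfying $0\le\chi_j\le2^{-j}$. After multiplying it by a small constant, we may assume that $2^{-j-1}\rho+\chi_j$ is plurisubharmonic on $U$. For $k\ge1$ define
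$$
h_{j,k}=\max\{0,\ \chi_j+L_j/k\}\quad\text{on }N_j,
$$
and put $h_{j,k}=0$ elsewhere. Since $L_j<0$, the function $h_{j,k}$ vanishes outside the support of $\chi_j$. On $N_j$ the sum $2^{-j-1}\rho+h_{j,k}$ is the maximum of two plurisubharmonic functions. Hence it is plurisubharmonic on $U$, and so is the uniformly convergent sum
$$
v_k=\sum_{j\ge0}\big(2^{-j-1}\rho+h_{j,k}\big)=\rho+\sum_{j\ge0}h_{j,k}.
$$

The sequence $(v_k)$ is uniformly bounded and increasing. Let $v$ be its limit, and let $w=\rho+\sum_j\chi_j$, which is a continuous function. As $k\to\infty$, the function $h_{j,k}$ tends to $\chi_j$ where $L_j$ is finite, and it is $0$ where $L_j=-\infty$. Therefore $v\le w$ on $U$, with equality on the dense set $U\setminus S$. It follows that $v^*=w$. On $E_j$ we have
$$
v\le w-\chi_j<v^*,
$$
which proves (ii).
\end{proof}

\section{Examples}

\begin{example}
Write the points of $\C^n$ as $(z_1,z_2,w_1,\dots,w_m)$, where $m=n-2\ge1$. Let $\beta_1,\dots,\beta_m$ be smooth functions on $\C$, none of them identically zero, with pairwise disjoint compact supports in $\D$. Let $J$ be the structure whose $(1,0)$-forms are spanned by
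$$
dz_1,\qquad dz_2,\qquad dw_j-\beta_j(z_1)\,d\bar z_2\quad(1\le j\le m).
$$
A map $\zeta\mapsto(z(\zeta),w(\zeta))$ is a $J$-disc if and only if $z$ is holomorphic and
\begin{equation}\label{eq:disc}
\frac{\partial w_j}{\partial\bar\zeta}=\beta_j(z_1)\,\overline{z_2'},\qquad 1\le j\le m.
\end{equation}

We first check that $(\C^n,J)$ is almost Stein. Put $b=\max_j\sup|\partial\beta_j/\partial z_1|$. Differentiating (\ref{eq:disc}) gives $|\Delta w|\le2b|z'|^2$, while $\Delta|z|^2=4|z'|^2$. The function $(1+|w|^2)^{1/2}$ has positive definite real Hessian and gradient of length less than $1$. Hence
$$
\rho=(b+1)|z|^2+(1+|w|^2)^{1/2}
$$
is a strictly plurisubharmonic exhaustion function.

Let $F\subset[2,3]$ be the Cantor set whose $l$-th generation consists of $2^l$ intervals of length $e^{-l^2}$. It is nonpolar, because $\sum2^{-l}l^2<\infty$ (see \cite{Ra}, Section~5.3). The compact set
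$$
E=F\times F\times\{0\}
$$
has Hausdorff dimension zero. It is locally pluripolar, since $J$ is the standard structure on $\{|z_1|>1\}$ and $\log|w_1|=-\infty$ on $E$. We claim that every plurisubharmonic function $u$ on $(\C^n,J)$ which equals $-\infty$ on $E$ is identically $-\infty$.

By (\ref{eq:disc}), the lines on which $z_2$ and $w$ are constant are $J$-curves. We call them horizontal. Using them we get $u=-\infty$ on $\C\times F\times\{0\}$. For $|c|>1$ the line $\{z_1=c,\ w=0\}$ is also a $J$-curve, so $u=-\infty$ on it. A second use of horizontal lines gives $u=-\infty$ on $\Sigma_0$, where
$$
\Sigma_j=\{w_{j+1}=\dots=w_m=0\},\qquad 0\le j\le m.
$$

Assume that $u=-\infty$ on $\Sigma_{j-1}$, and take a point $(c,a,w)\in\Sigma_j$ with $\beta_j(c)\ne0$ and $w_j\ne0$. Define $\tau$ by $2\beta_j(c)\bar\tau=w_j$, and consider
$$
f(\zeta)=\big(c,\ a+\tau(\zeta-1),\ w_1,\dots,w_{j-1},\ \beta_j(c)\bar\tau(\zeta+\bar\zeta),\ 0,\dots,0\big),\qquad\zeta\in\C.
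$$
Since $\beta_l(c)=0$ for $l\ne j$, this map satisfies (\ref{eq:disc}). It sends the imaginary axis into $\Sigma_{j-1}$, so $u\circ f\equiv-\infty$. As $f(1)=(c,a,w)$, we get $u=-\infty$ at every point of $\Sigma_j$ with $\beta_j(z_1)\ne0$. Horizontal lines extend this to all of $\Sigma_j$. Since $\Sigma_m=\C^n$, the claim follows by induction.
\end{example}

\begin{example}
Let $M$ be the complex projective space of dimension $n\ge3$, let $\omega$ be the Fubini--Study form, and let $S$ be a projective plane in $M$. For the standard structure, $S$ is the polar set of the quasi-plurisubharmonic function
$$
\log\frac{|Z_3|^2+\dots+|Z_n|^2}{|Z_0|^2+\dots+|Z_n|^2}
$$
in suitable homogeneous coordinates. Let $B$ be any small ball meeting $S$. Theorem~\ref{th:main} gives almost K\"ahler structures, arbitrarily close to the standard one and equal to it outside $B$, for which no nonempty open subset of $S\setminus\overline B$ is quasi-pluripolar in $M$. The function above is still quasi-plurisubharmonic on $M\setminus\overline B$ and equals $-\infty$ on $S\setminus\overline B$. Thus a set can be quasi-pluripolar in the complement of an arbitrarily small ball without being so in the whole manifold.
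\end{example}

\end{document}
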